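\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{innercustomthm}{{\bf Theorem}}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\tK}{\widetilde K}
\newcommand{\tk}{\widetilde k}
\newcommand{\ty}{\widetilde y}
\newcommand{\cE}{\check E}
\newcommand{\I}{\mathbb I}
\newcommand{\Ib}{\I_\bullet}
\newcommand{\Iw}{\I_\circ}
\newcommand{\wb}{w_\bullet}
\newcommand{\T}{\mathbf T}
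\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\ov}{\overline}
\newcommand{\qbinom}[2]{\begin{bmatrix} #1\\#2 \end{bmatrix}}
\allowdisplaybreaks

\begin{document}

\title[Serre-Lusztig relations via twisted conjugation]{Serre-Lusztig relations for $\imath$quantum groups via twisted conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tUi$ be a universal $\imath$quantum group of Kac-Moody type. We give a short proof, from the defining relations of the Drinfeld double, of the Serre-Lusztig relations for $\tUi$ due to Chen, Lu and Wang, in all degrees and for all three types of $\imath$divided powers. We show that these relations say that a twisted conjugate $g(v^{-N}z)^{-1}Xg(z)$ is a polynomial in $z$ of degree at most $N$, for one explicit power series $g$. This property passes to products, and for the generators it reduces to the usual $q$-Serre relations.
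\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

The $q$-Serre relations of a quantum group $\U$ with generalized Cartan matrix $(a_{ij})_{i,j\in\I}$ are the first members of a family of relations between $E_i$ and $E_j^n$, one in each degree $m>-na_{ij}$ for each sign $e=\pm1$ \cite[Ch.~7]{Lu93}. These are known as Serre-Lusztig relations.

Let $(\U,\Ui)$ be a quantum symmetric pair attached to an admissible pair $(\I=\Ib\sqcup\Iw,\tau)$ \cite{Le99,Ko14}, and let $(\tU,\tUi)$ be its universal version \cite{LW22}. Higher order relations for some split $\imath$quantum groups were conjectured by Baseilhac and Vu \cite{BaV14,BaV15}, and Terwilliger \cite{Ter18} proved them for the $q$-Onsager algebra. Chen, Lu and Wang used $\imath$divided powers to write down first the $\imath$Serre relations \cite{CLW21a} and then the Serre-Lusztig relations for $\tUi$ \cite{CLW21b}; see \cite{CLLW} for a later extension to further nodes. In minimal degree, their proof expands the $\imath$divided powers in a PBW basis \cite{BeW18} and reduces four parity cases to identities from \cite{CLW21a} for a $q$-binomial sum with six parameters. Two more long computations give the higher degrees.

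Carlini \cite{Ca23} found a conceptual proof in minimal degree, based on the adjoint action. It takes as input the PBW expansion and the annihilation theorem of \cite{BeW18} and the comultiplication formulas of \cite{CW23}, and it does not treat the general relations (Theorems {\bf C} and {\bf D} below). For $n=1$ and $m=1-a_{ij}$, star products lead to another form of the relations, in terms of continuous $q$-Hermite polynomials \cite{CKY21,KY21}.

\subsection{Goal}

We aim to prove all four main theorems of \cite{CLW21b} by one elementary argument. About $\imath$divided powers we use only their definition. About $\tU$ we use only its defining relations and the standard fact, needed to define $\tUi$, that $\T_{\wb}(E_j)$ is an element of $\U^+$ of degree $\wb\alpha_j$ for $j\in\Iw$. In particular, we assume neither the $\imath$Serre relations nor Lusztig's higher order relations.

\subsection{Main results}

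The notation is recalled in Section~\ref{sec:pre}. In the following statements, which are \cite[Theorems A--D]{CLW21b}, we let
\[
i\neq j\in\Iw \ \text{ with }\ \tau i=i=\wb i,\qquad n\in\Z_{\ge0},\qquad \ov p,\ov t\in\Z_2,\qquad e=\pm1 .
\]

\begin{customthm}{{\bf A}}[Minimal degree]
For $X=B_j^n$ and for $X=B_{j,\ov t}^{(n)}$, we have
\[
\sum_{r+s=1-na_{ij}}(-1)^rB_{i,\ov p}^{(r)}\,X\,B_{i,\ov p+\ov{na_{ij}}}^{(s)}=0 .
\]
\end{customthm}

\begin{customthm}{{\bf B}}[Non-standard relations]
For the same $X$ and every $k\in\Z_{\ge0}$, we have
\[
\sum_{r+s=1-na_{ij}+2k}(-1)^rB_{i,\ov p}^{(r)}\,X\,B_{i,\ov p+\ov{na_{ij}}}^{(s)}=0 .
\]
\end{customthm}

The general relations involve the elements $\ty_m=\ty_{i,j;n,m,\ov p,\ov t,e}$ given by the closed formula \eqref{eq:ty}.

\begin{customthm}{{\bf C}}[Recursion]
For all $m\in\Z$, we have
\[
q_i^{-e(2m+na_{ij})}B_i\ty_m-\ty_mB_i
=-[m+1]_i\,\ty_{m+1}+[m+na_{ij}-1]_i\,q_i^{1-e(2m+na_{ij}-1)}\tk_i\,\ty_{m-1}.
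\]
\end{customthm}

\begin{customthm}{{\bf D}}[Serre-Lusztig relations]
If $m<0$ or $m>-na_{ij}$, then $\ty_m=0$.
\end{customthm}

The mirror images of these relations and the versions for $\Ui$ are obtained in \S\ref{subsec:variants}.

\subsection{Our approach}

Put $v=q_i^{-e}$, and let $g(z)$ be the power series with constant term $1$ such that
\[
g(v^2z)=\big(1+(v^2-1)B_iz-v^2q_i\tk_iz^2\big)\,g(z).
\]
We study the twisted conjugates
\[
\Phi_N(X;z)=g(v^{-N}z)^{-1}\,X\,g(z).
\]
The main observation is that, for $N=-na_{ij}$ and $X=B^{(n)}_{j,\ov t}$, this series equals $\sum_m v^{-\binom m2}\ty_mz^m$. Theorem {\bf C} is its $q$-difference equation, and Theorem {\bf D} says that it is a polynomial of degree at most $N$. Such degree bounds add under multiplication, since
\begin{equation}\label{eq:mult}
\Phi_{M+N}(XX';z)=\Phi_M(X;v^{-N}z)\,\Phi_N(X';z).
\end{equation}
Theorem {\bf B} comes from the fact that $\Phi_2(1;z)$ is quadratic. It thus remains to consider the two summands of $B_j$, and for these the bound is the $q$-Serre relation.

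Several ingredients have precedents. The strategy of showing that the minimal degree relation is inherited by products appears in \cite{Ter18}, through identities among quantum adjoints, and in \cite{Ca23}, through tensor products of modules. The two summands of $B_j$ are treated separately in \cite{Ca23} and by Zhang \cite{Z23}, who relates the recursion of Theorem {\bf C} for each summand to Lusztig's root vectors. Our Lemma~\ref{lem:PQ} is of this kind, and it is a variant of \cite[Lemma 7.1.2]{Lu93}. For $X=B_j$ and $m=N+1=1-a_{ij}$, the sum \eqref{eq:y} is the $q$-Hermite expression of Kolb and Yakimov \cite{KY21}, up to normalization. The series in Section~\ref{sec:key} are classical special functions; see Remark~\ref{rem:classical}. What we believe to be new is the identification of the $\ty_m$ with the coefficients of a twisted conjugate, and the proof that results from it.

\subsection{Applications}

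Formula \eqref{eq:mult} also yields a Leibniz rule, and Serre-Lusztig relations of every degree for mixed products $B_{j_1}\cdots B_{j_d}$; see Corollary~\ref{cor:mixed}. In minimal degree the mixed relations are due to Carlini \cite{Ca23}.

\subsection{Organization}

Section~\ref{sec:pre} fixes notation. In Section~\ref{sec:key} we introduce twisted conjugation and compute its coefficients. Theorems {\bf A} and {\bf B} are proved in Section~\ref{sec:min}, and Theorems {\bf C} and {\bf D} in Section~\ref{sec:gen}.

\section{$\imath$Quantum groups and $\imath$divided powers}\label{sec:pre}

This section collects the definitions, in the conventions of \cite{CLW21b}.

\subsection{Drinfeld doubles}

Let $(\I,\cdot)$ be a Cartan datum with simple roots $\alpha_i$, and let $\K$ be a field of characteristic $0$. Put $a_{ij}=2\,i\cdot j/i\cdot i$ and $q_i=q^{i\cdot i/2}$, so that $q_i^{a_{ij}}=q_j^{a_{ji}}$. For $k\in\Z$ and $u\in\Z_{\ge0}$ we write
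\[
[k]_x=\frac{x^k-x^{-k}}{x-x^{-1}},\qquad
\qbinom ku_x=\prod_{l=1}^u\frac{[k-l+1]_x}{[l]_x},\qquad
[k]_i=[k]_{q_i},\qquad [u]_i^!=\prod_{l=1}^u[l]_i .
\]
The Drinfeld double $\tU$ is a $\K(q)$-algebra with elements $E_i,F_i$ and mutually commuting elements $\tK_i,\tK_i'$ ($i\in\I$), which satisfy
\begin{gather*}
\tK_iE_j=q_i^{a_{ij}}E_j\tK_i,\qquad \tK_iF_j=q_i^{-a_{ij}}F_j\tK_i,\\
\tK'_iE_j=q_i^{-a_{ij}}E_j\tK'_i,\qquad \tK'_iF_j=q_i^{a_{ij}}F_j\tK'_i,\qquad
E_iF_j-F_jE_i=\delta_{ij}\frac{\tK_i-\tK_i'}{q_i-q_i^{-1}},
\end{gather*}
and, for $i\ne j$, the $q$-Serre relations
\begin{equation}\label{eq:Serre}
\sum_{r+s=1-a_{ij}}(-1)^r\frac{E_i^rE_jE_i^s}{[r]_i^![s]_i^!}=0
=\sum_{r+s=1-a_{ij}}(-1)^r\frac{F_i^rF_jF_i^s}{[r]_i^![s]_i^!}.
\end{equation}
The elements $\tK_i\tK_i'$ are central. The subalgebra generated by the $E_i$ is identified with $\U^+$.

\subsection{The $\imath$quantum group $\tUi$}\label{subsec:iQG}

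Let $(\Ib,\tau)$ be an admissible pair \cite[Definition 2.3]{Ko14}, and put $\Iw=\I\setminus\Ib$. In particular, $\tau$ is an involution of the Cartan datum, $\Ib$ is $\tau$-stable and of finite type, and the longest element $\wb$ of its Weyl group sends $\alpha_\ell$ to $-\alpha_{\tau\ell}$ for $\ell\in\Ib$. Let $\T_w$ be Lusztig's automorphism $T''_{w,+1}$. For $j\in\Iw$, the element $\T_{\wb}(E_j)$ lies in $\U^+$ \cite[40.1.2]{Lu93}, and its degree is $\wb\alpha_j\in\alpha_j+\sum_{\ell\in\Ib}\Z\alpha_\ell$. Hence
\begin{equation}\label{eq:TE}
\T_{\wb}(E_j)\in\operatorname{span}\big(\U^+_\bullet\,E_j\,\U^+_\bullet\big),
\end{equation}
where $\U_\bullet^+$ is the subalgebra generated by the $E_\ell$ with $\ell\in\Ib$. For $j\in\Iw$ put
\[
\cE_j=\T_{\wb}(E_{\tau j})\tK_j',\qquad B_j=F_j+\cE_j,\qquad \tk_j=\tK_j\tK'_{\tau j}.
\]
The algebra $\tUi\subset\tU$ is generated by the $B_j,\tk_j$ ($j\in\Iw$) and the $E_\ell,F_\ell,\tK_\ell,\tK_\ell'$ ($\ell\in\Ib$).

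{\em From now on we fix $i\in\Iw$ with $\tau i=i=\wb i$.} For $\ell\in\Ib$, invariance of the form under $\wb$ gives $\ell\cdot i=-(\tau\ell)\cdot i$. Both $\ell\cdot i$ and $(\tau\ell)\cdot i$ are nonpositive, so they vanish. Therefore $\cE_i=E_i\tK_i'$, and $\U^+_\bullet$ commutes with $B_i$.

\subsection{The $\imath$divided powers}\label{subsec:iDP}

There are three types of $\imath$divided powers $B^{(n)}_{j,\ov t}$ for $j\in\Iw$. They originate in \cite{BW18,BeW18,BW21}, and only the first type depends on $\ov t\in\Z_2$.

(i) If $\tau j=j=\wb j$, they are determined by $B_{j,\ov t}^{(-1)}=0$, $B_{j,\ov t}^{(0)}=1$ and
\begin{equation}\label{eq:iDP}
B_jB_{j,\ov t}^{(r)}=
\begin{cases}
[r+1]_jB_{j,\ov t}^{(r+1)}&\text{if }\ov r\ne\ov t,\\[2pt]
[r+1]_jB_{j,\ov t}^{(r+1)}+q_j\tk_j[r]_jB_{j,\ov t}^{(r-1)}&\text{if }\ov r=\ov t .
\end{cases}
\end{equation}

(ii) If $\tau j\ne j$, then $B_{j,\ov t}^{(n)}=B_j^n/[n]_j^!$.

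(iii) If $\tau j=j\ne\wb j$, then
\[
B_{j,\ov t}^{(n)}=b_j^{(n)}+\sum_{1\le k\le n/2}\gamma_k\,(Z_j\tK_j\tK_j')^k\,b_j^{(n-2k)},
\qquad
b_j^{(n)}=\sum_{r+s=n}q_j^{-rs}\frac{\cE_j^{\,r}F_j^s}{[r]_j^![s]_j^!},
\]
for certain scalars $\gamma_k$ and a certain $Z_j\in\U_\bullet^+$ \cite[\S5.2]{CLW21b}, whose values play no role here.

In each case, the definition shows that $B_j^n$ and $B_{j,\ov t}^{(n)}$ are linear combinations of products
\begin{equation}\label{eq:shape}
C\,X_1X_2\cdots X_{n-2k},\qquad 0\le k\le n/2,\quad CB_i=B_iC,\quad X_l\in\{F_j,\cE_j\}.
\end{equation}

\section{A key generating function}\label{sec:key}

In this section $\cA$ is any $\K(q)$-algebra, $B\in\cA$ is any element, and $\kappa\in\cA$ is central. The case to keep in mind is $(\cA,B,\kappa)=(\tU,B_i,q_i\tk_i)$. We choose $e=\pm1$ and put
\[
v=q_i^{-e},\qquad [r]=[r]_v=[r]_i .
\]
We define $B^{(r)}_{\ov p}$ by \eqref{eq:iDP}, with $B$, $\kappa$, $[r]$ in place of $B_j$, $q_j\tk_j$, $[r]_j$. These elements do not depend on $e$. All series below are formal power series in a central variable.

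\subsection{Twisted conjugation}

Define polynomials $h_r^{\pm}$ in $B$ and $\kappa$ by $h^\pm_{-1}=0$, $h_0^\pm=1$ and
\begin{equation}\label{eq:h}
Bh_r^\pm=[r+1]h_{r+1}^\pm\pm\frac{v^{\pm r}}{v-v^{-1}}\,\kappa h_{r-1}^\pm .
\end{equation}
Replacing $v$ by $v^{-1}$ interchanges $h_r^+$ and $h_r^-$. Put
\[
g(z)=\sum_{r\ge0}v^{-\binom r2}h_r^+z^r,\qquad \pi(z)=1+(v^2-1)Bz-v^2\kappa z^2 .
\]

\begin{lem}\label{lem:g}
We have $g(v^2z)=\pi(z)g(z)$ and $g(z)^{-1}=\sum_{r\ge0}(-1)^rv^{\binom r2}h_r^-z^r$.
\end{lem}

\begin{proof}
Let $g_r=v^{-\binom r2}h_r^+$. Multiplying \eqref{eq:h} by $(v^2-1)v^{-\binom r2}$ gives
\[
(v^2-1)Bg_r=(v^{2r+2}-1)g_{r+1}+v^2\kappa g_{r-1},
\]
which is the first identity. Let $f(z)$ be the proposed inverse. Replacing $v$ by $v^{-1}$ and then $z$ by $-v^2z$ in the first identity gives $f(z)=\pi(z)f(v^2z)$. So $f(z)g(z)$ is invariant under $z\mapsto v^2z$, and therefore equals its constant term $1$.
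\end{proof}

For $X\in\cA$ and $N\in\Z_{\ge0}$, define $y_{N,m}(X)\in\cA$ by
\[
\Phi_N(X;z):=g(v^{-N}z)^{-1}Xg(z)=\sum_{m\ge0}v^{-\binom m2}y_{N,m}(X)\,z^m,
\]
and put $y_{N,m}(X)=0$ for $m<0$. The identity \eqref{eq:mult} is clear from this definition. Since $\binom m2+\binom r2-\binom s2=(m-1)r$ when $r+s=m$, Lemma~\ref{lem:g} gives
\begin{equation}\label{eq:y}
y_{N,m}(X)=\sum_{r+s=m}(-1)^rv^{(m-N-1)r}\,h_r^-Xh_s^+ .
\end{equation}

\begin{prop}\label{prop:rec}
The elements $y_m=y_{N,m}(X)$ satisfy, for all $m\in\Z$,
\begin{equation}\label{eq:rec}
y_mB-v^{2m-N}By_m=[m+1]y_{m+1}-v^{2m-N-1}[m-N-1]\,\kappa y_{m-1}.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:g}, we have $\pi(v^{-N}z)\Phi_N(X;v^2z)=\Phi_N(X;z)\pi(z)$. With $\phi_m=v^{-\binom m2}y_m$, the coefficient of $z^{m+1}$ in this equation reads
\[
(v^2-1)(\phi_mB-v^{2m-N}B\phi_m)=(v^{2m+2}-1)\phi_{m+1}-(v^{2m-2N}-v^2)\kappa\phi_{m-1}.
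\]
Now multiply by $v^{\binom m2}/(v^2-1)$.
\end{proof}

\subsection{Passing to $\imath$divided powers}

Let $\omega(x)\in\K(q)[[x]]$ be the unique series with constant term $1$ such that $\omega(x)=(1+x)\omega(v^4x)$. For $a\in\Z$, the series $\omega_a=\omega_a(z):=\omega(v^a\kappa z^2)$ is central and even in $z$, and
\begin{equation}\label{eq:omega}
\omega_a(v^{\pm1}z)=\omega_{a\pm2}(z),\qquad \omega_a=(1+v^a\kappa z^2)\,\omega_{a+4}.
\end{equation}
We need the $q$-binomial theorem in the form
\begin{equation}\label{eq:qbin}
\frac{\omega_a}{\omega_{a+4k}}=\sum_{u\ge0}v^{(a+2k-2)u}\qbinom ku_{v^2}\kappa^uz^{2u}\qquad(k\in\Z).
\end{equation}
Indeed, $f(x)=\omega(x)/\omega(v^{4k}x)$ satisfies $(1+v^{4k}x)f(x)=(1+x)f(v^4x)$, so its coefficients satisfy $[u]_{v^2}f_u=v^{2k-2}[k-u+1]_{v^2}f_{u-1}$.

Consider the series
\[
H^\pm(z)=\sum_{r\ge0}h_r^\pm z^r,\qquad
\Psi_\epsilon(z)=\sum_{r\ge0}B^{(r)}_{\ov r+\ov\epsilon}\,z^r\quad(\epsilon=0,1).
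\]

\begin{lem}\label{lem:H}
For $\epsilon=0,1$, we have $H^+=\omega_{3-2\epsilon}\Psi_\epsilon$ and $H^-=\Psi_\epsilon/\omega_{1+2\epsilon}$.
\end{lem}

\begin{proof}
Put $\beta=(v-v^{-1})zB$. The recursion \eqref{eq:iDP} says that
\begin{equation}\label{eq:Psi}
\begin{split}
\beta\Psi_1(z)&=\Psi_0(vz)-\Psi_0(v^{-1}z),\\
\beta\Psi_0(z)&=(1+v\kappa z^2)\Psi_1(vz)-(1+v^{-1}\kappa z^2)\Psi_1(v^{-1}z),
\end{split}
\end{equation}
and $(\Psi_0,\Psi_1)$ is the only solution of this system with constant terms $1$. The recursion \eqref{eq:h} says that
\begin{align*}
\beta H^+(z)&=(1+v\kappa z^2)H^+(vz)-H^+(v^{-1}z),\\
\beta H^-(z)&=H^-(vz)-(1+v^{-1}\kappa z^2)H^-(v^{-1}z).
\end{align*}
Divide the equation for $H^+$ by $\omega_1$ and by $\omega_3$, and multiply the equation for $H^-$ by $\omega_3$ and by $\omega_1$. The second formula in \eqref{eq:omega} gives
\begin{align*}
\beta H^+(z)/\omega_1&=H^+(vz)/\omega_5-H^+(v^{-1}z)/\omega_1,\\
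\beta H^+(z)/\omega_3&=(1+v\kappa z^2)H^+(vz)/\omega_3-(1+v^{-1}\kappa z^2)H^+(v^{-1}z)/\omega_{-1},\\
\beta\,\omega_3H^-(z)&=\omega_3H^-(vz)-\omega_{-1}H^-(v^{-1}z),\\
\beta\,\omega_1H^-(z)&=(1+v\kappa z^2)\,\omega_5H^-(vz)-(1+v^{-1}\kappa z^2)\,\omega_1H^-(v^{-1}z).
\end{align*}
By the first formula in \eqref{eq:omega}, this means that both $(H^+/\omega_3,H^+/\omega_1)$ and $(\omega_1H^-,\omega_3H^-)$ solve \eqref{eq:Psi}.
\end{proof}

\begin{prop}\label{prop:closed}
Let $\ov p\in\Z_2$ and $c=m-N$. Then
\begin{equation}\label{eq:closed}
y_{N,m}(X)=\sum_{r+s+2u=m}(-1)^rv^{(c-1)(r+u)+(\epsilon-\delta)u}
\qbinom{\frac{c+\epsilon+\delta}2-1}{u}_{v^2}\kappa^u\,B^{(r)}_{\ov p}XB^{(s)}_{\ov p+\ov N},
\end{equation}
where $r,s,u\ge0$, and $\epsilon,\delta\in\{0,1\}$ are given by $\ov\epsilon=\ov r+\ov p$ and $\ov\delta=\ov s+\ov p+\ov N$. In particular,
\begin{equation}\label{eq:min}
y_{N,N+1}(X)=\sum_{r+s=N+1}(-1)^rB^{(r)}_{\ov p}XB^{(s)}_{\ov p+\ov N}.
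\end{equation}
\end{prop}

\begin{proof}
As the $\omega_a$ are even, Lemma~\ref{lem:H} can be applied to the even and odd parts of $H^\pm$ separately. With $\epsilon$ and $\delta$ depending on $r$ and $s$ as in the statement, we get
\[
H^-(z)=\sum_{r\ge0}\omega_{1+2\epsilon}^{-1}\,B^{(r)}_{\ov p}z^r,\qquad
H^+(z)=\sum_{s\ge0}\omega_{3-2\delta}\,B^{(s)}_{\ov p+\ov N}z^s .
\]
By \eqref{eq:y}, $y_{N,m}(X)$ is the coefficient of $z^m$ in
\[
H^-(-v^{c-1}z)XH^+(z)=\sum_{r,s\ge0}(-1)^rv^{(c-1)r}\,\frac{\omega_{3-2\delta}}{\omega_{2c-1+2\epsilon}}\,B^{(r)}_{\ov p}XB^{(s)}_{\ov p+\ov N}\,z^{r+s}.
\]
Only terms with $r+s\equiv m\pmod 2$ contribute, and for these $k=\frac{c+\epsilon+\delta}2-1$ is an integer. Applying \eqref{eq:qbin} with this $k$ and $a=3-2\delta$ gives \eqref{eq:closed}. If $c=1$, then $\epsilon+\delta=1$ and $k=0$, which gives \eqref{eq:min}.
\end{proof}

\begin{rem}\label{rem:classical}
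Up to rescaling, the $h_r^\pm$ are continuous $q$-Hermite polynomials with base $v^{\pm2}$, and $g$ is their standard generating function \cite[\S14.26]{KLS10}. Quotients of two such series generate the Al-Salam--Chihara polynomials, and \eqref{eq:mult} reflects their convolution property \cite{AC76}. Lemma~\ref{lem:H} is a form of the expansion of the Ismail--Zhang $q$-exponential in $q$-Hermite polynomials \cite{IZ94}. The proofs above do not rely on these facts.
\end{rem}

\section{Serre-Lusztig relations of minimal degree}\label{sec:min}

In this section we prove Theorems {\bf A} and {\bf B}. We keep the general setting of Section~\ref{sec:key} through Lemma~\ref{lem:PQ}.

\subsection{Reduction to the generators}

For $N\ge0$, let $\cF_N\subset\cA$ be the subspace of all $X$ for which \eqref{eq:min} vanishes. The left side of \eqref{eq:min} does not involve $\ov p$, and the right side does not involve $e$. Hence $\cF_N$ {\em depends on neither $\ov p$ nor $e$}. Note that $\cF_0$ is the centralizer of $B$.

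\begin{prop}\label{prop:F}
Let $M,N\ge0$.
\begin{enumerate}
\item $X\in\cF_N$ if and only if $\Phi_N(X;z)$ is a polynomial in $z$ of degree at most $N$.
\item $\cF_M\cF_N\subset\cF_{M+N}$.
\item $\cF_N\subset\cF_{N+2}$.
\end{enumerate}
\end{prop}

\begin{proof}
The last term of \eqref{eq:rec} vanishes at $m=N+1$. So $y_{N+1}=0$ implies $y_{N+2}=0$, and then $y_m=0$ for all $m>N$ by \eqref{eq:rec} again. This proves (1), the converse being trivial. Part (2) follows from (1) and \eqref{eq:mult}. Finally, $\Phi_2(1;z)=\pi(v^{-2}z)$ by Lemma~\ref{lem:g}. Thus $1\in\cF_2$, and (3) follows from (2).
\end{proof}

\subsection{Reduction to the $q$-Serre relations}

The next lemma allows us to replace $B$ by one of its two summands.

\begin{lem}\label{lem:PQ}
Suppose that $P,Q,L,X\in\cA$ satisfy $B=P+Q$ and
\[
v^{-1}PQ-vQP=\frac{\kappa-L}{v-v^{-1}},\quad LP=v^{-4}PL,\quad LX=v^{2N}XL,\quad QX=v^NXQ.
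\]
Then, for all $m$, $y_{N,m}(X)$ is equal to
\[
x_m:=\sum_{r+s=m}(-1)^rv^{(m-N-1)r}\frac{P^rXP^s}{[r]_i^![s]_i^!}.
\]
\end{lem}

\begin{proof}
Write $\langle Y,Z\rangle_b=YZ-v^bZY$, and let $a=2m-N$. By \eqref{eq:y}, $x_m$ is the element $y_{N,m}(X)$ attached to the pair $(P,0)$ instead of $(B,\kappa)$. So \eqref{eq:rec} gives $\langle x_m,P\rangle_a=[m+1]x_{m+1}$. It suffices to prove, for $m\ge0$, that
\begin{equation}\label{eq:Q}
\langle x_m,Q\rangle_a=-v^{a-1}[m-N-1]\,\kappa x_{m-1}.
\end{equation}
Indeed, adding the two identities shows that the $x_m$ satisfy \eqref{eq:rec}, and $x_{-1}=0$, $x_0=X$.

For $m=0$, \eqref{eq:Q} is the assumption $QX=v^NXQ$. Suppose it holds for $m$. Expanding the brackets gives
\[
\big\langle\langle x_m,P\rangle_a,Q\big\rangle_{a+2}
=v^2\big\langle\langle x_m,Q\rangle_a,P\big\rangle_{a-2}+\langle x_m,PQ-v^2QP\rangle_{2a}.
\]
Since $Lx_m=v^{-2a}x_mL$, the last term equals $-v^{a+1}[a]\kappa x_m$. Therefore
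\begin{align*}
[m+1]\langle x_{m+1},Q\rangle_{a+2}
&=-v^{a+1}\big([m-N-1][m]+[2m-N]\big)\kappa x_m\\
&=-v^{a+1}[m+1][m-N]\,\kappa x_m,
\end{align*}
which is \eqref{eq:Q} for $m+1$.
\end{proof}

From here on we take $(\cA,B,\kappa)=(\tU,B_i,q_i\tk_i)$.

\begin{prop}\label{prop:gen}
For $j\in\Iw\setminus\{i\}$, both $F_j$ and $\cE_j$ lie in $\cF_{-a_{ij}}$.
\end{prop}

\begin{proof}
Put $N=-a_{ij}=-a_{i,\tau j}$ and $L=q_i(\tK_i')^2$, and note that $\tau j\ne i$. We have
\[
q_iF_i\cE_i-q_i^{-1}\cE_iF_i=q_i(F_iE_i-E_iF_i)\tK_i'=\frac{L-\kappa}{q_i-q_i^{-1}} .
\]
Together with the commutation relations of $\tU$, this shows that the hypotheses of Lemma~\ref{lem:PQ} hold for each of the two choices
\[
(v,P,Q,X)=(q_i^{-1},\,F_i,\,\cE_i,\,F_j),\qquad
(v,P,Q,X)=(q_i,\,\cE_i,\,F_i,\,E_{\tau j}\tK_j').
\]
For the first choice, $x_{N+1}=0$ by \eqref{eq:Serre}. For the second, moving the Cartan elements to the right gives
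\[
P^rXP^s=q_i^{m(N+1-m)}E_i^rE_{\tau j}E_i^s\,(\tK_i')^m\tK_j'\qquad(m=r+s),
\]
so again $x_{N+1}=0$ by \eqref{eq:Serre}. As $\cF_N$ does not depend on $e$, it contains both $F_j$ and $E_{\tau j}\tK_j'$.

By \eqref{eq:TE}, and because $\tK_j'\U_\bullet^+=\U_\bullet^+\tK_j'$, the element $\cE_j$ lies in the span of $\U^+_\bullet\,E_{\tau j}\tK_j'\,\U_\bullet^+$. Since $\U_\bullet^+\subset\cF_0$, Proposition~\ref{prop:F}(2) gives $\cE_j\in\cF_N$.
\end{proof}

\subsection{Proof of Theorems {\bf A} and {\bf B}}

By Propositions~\ref{prop:gen} and \ref{prop:F}(2), each product \eqref{eq:shape} lies in $\cF_{-(n-2k)a_{ij}}$. Proposition~\ref{prop:F}(3) then gives
\begin{equation}\label{eq:main}
B_j^n,\ B_{j,\ov t}^{(n)}\ \in\ \cF_{-na_{ij}}\subset\cF_{-na_{ij}+2}\subset\cF_{-na_{ij}+4}\subset\cdots .
\end{equation}
By the definition of $\cF_N$, this is the content of Theorems {\bf A} and {\bf B}. \qed

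\section{General Serre-Lusztig relations}\label{sec:gen}

\subsection{The elements $\ty_{i,j;n,m,\ov p,\ov t,e}$}

Let $j\in\Iw\setminus\{i\}$, $m\in\Z$ and $c=m+na_{ij}$. The definition in \cite[(6.1)--(6.2)]{CLW21b} reads
\begin{equation}\label{eq:ty}
\ty_{i,j;n,m,\ov p,\ov t,e}
=\sum_{r+s+2u=m}(-1)^rq_i^{-e\lambda}\qbinom ku_{q_i^2}(q_i\tk_i)^u\,
B_{i,\ov p}^{(r)}B_{j,\ov t}^{(n)}B^{(s)}_{i,\ov p+\ov{na_{ij}}},
\end{equation}
where $r,s,u\ge0$, and $\lambda$ and $k$ are given by the table below. The last column records the pair $(\epsilon,\delta)$ of Proposition~\ref{prop:closed} for $N=-na_{ij}$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll|c|c|c}
&&\lambda&k&(\epsilon,\delta)\\ \hline
c\text{ odd},&\ov r\ne\ov p& c(r+u)-r&(c-1)/2&(1,0)\\
c\text{ odd},&\ov r=\ov p& (c-2)(r+u)+r&(c-1)/2&(0,1)\\
c\text{ even},&\ov r\ne\ov p& (c-1)(r+u)&c/2&(1,1)\\
c\text{ even},&\ov r=\ov p& (c-1)(r+u)&(c-2)/2&(0,0)
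\end{array}
\]

\subsection{Proof of Theorems {\bf C} and {\bf D}}

In every row of the table we have $\lambda=(c-1)(r+u)+(\epsilon-\delta)u$ and $k=\frac{c+\epsilon+\delta}2-1$. Hence, by Proposition~\ref{prop:closed},
\[
\ty_{i,j;n,m,\ov p,\ov t,e}=y_{-na_{ij},\,m}\big(B_{j,\ov t}^{(n)}\big).
\]
Theorem {\bf C} is now \eqref{eq:rec}. Theorem {\bf D} is trivial for $m<0$, and for $m>-na_{ij}$ it follows from \eqref{eq:main} and Proposition~\ref{prop:F}(1). \qed

\subsection{Variants}\label{subsec:variants}

\begin{rem}
(1) By \eqref{eq:main}, the same proof applies with $B_j^n$ in place of $B^{(n)}_{j,\ov t}$ in \eqref{eq:ty}.

(2) Let $\ty'_m$ be obtained from \eqref{eq:ty} by reversing each product, so that its terms are multiples of $B^{(s)}_{i,\ov p+\ov{na_{ij}}}B_{j,\ov t}^{(n)}B_{i,\ov p}^{(r)}$. This is $y_{-na_{ij},m}(B^{(n)}_{j,\ov t})$ computed in the opposite algebra of $\tU$. Reversing the products in \eqref{eq:min} only replaces $\ov p$ by $\ov p+\ov N$ and multiplies the sum by $(-1)^{N+1}$, so the opposite algebra has the same subspaces $\cF_N$. Hence the $\ty_m'$ satisfy Theorem {\bf D} and the mirror image of Theorem {\bf C}. (Our $\ty'_m$ follows \cite[Lemma 6.1 and \S6.3]{CLW21b}. In the displays (6.3)--(6.4) there, the two parity labels appear interchanged, which matters only when $na_{ij}$ is odd.)

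(3) For $\Ui\subset\U$, with generators $B_j=F_j+\varsigma_j\T_{\wb}(E_{\tau j})K_j^{-1}$, take $\cA=\U$, $\kappa=q_i\varsigma_i$ and $\cE_j=B_j-F_j$. In the proof of Proposition~\ref{prop:gen}, use $L=q_i\varsigma_iK_i^{-2}$, and elsewhere replace $\tK_i'$ and $\tK_j'$ by $\varsigma_iK_i^{-1}$ and $\varsigma_jK_j^{-1}$. Nothing else changes, so Theorems {\bf A}--{\bf D} hold in $\Ui$ with $\varsigma_i$ in place of $\tk_i$.
\end{rem}

\begin{cor}\label{cor:mixed}
For all $X,X'\in\tU$ and $M,N\ge0$, we have
\[
y_{M+N,m}(XX')=\sum_{a+b=m}v^{a(b-N)}\,y_{M,a}(X)\,y_{N,b}(X').
\]
Moreover, if $j_1,\dots,j_d\in\Iw\setminus\{i\}$ and $N\in-(a_{ij_1}+\dots+a_{ij_d})+2\Z_{\ge0}$, then the sum \eqref{eq:closed} vanishes for $X=B_{j_1}\cdots B_{j_d}$ and all $m>N$.
\end{cor}

\begin{proof}
The first statement is the coefficient of $z^m$ in \eqref{eq:mult}. The second follows from Propositions~\ref{prop:gen} and \ref{prop:F}.
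\end{proof}

\end{document}
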